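\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddb}{\partial\bar\partial}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\mm{\mathcal{M}}
\def\BB{\mathcal{B}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The height jump and the second derivative test]{Positivity of the
height jump divisor by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil, Holmes and de Jong proved that the height jump divisors of a
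semipositive hermitian line bundle are effective, which settled a conjecture
of Hain. We give a short elementary proof of their theorem in its full
generality, with real coefficients and subpolynomial growth along an arbitrary
reduced boundary divisor. The analysis consists of one application of the
second derivative test, at a point away from the boundary. No residues,
deformations of the test curve or extension theorems for plurisubharmonic
functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be the complement of a reduced divisor $E$ in a complex manifold $X$,
and let $\ov L=(L,\|\cdot\|)$ be a smooth hermitian holomorphic line bundle on
$U$. One calls $\ov L$ \emph{semipositive} if its first Chern form is
semipositive. This note is concerned with the way in which such a metric can
degenerate in codimension two.

Suppose that for some integer $n>0$ the bundle $L^{\otimes n}$ is the
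restriction of a holomorphic line bundle $L_X$ on $X$, and that its metric
extends to a continuous metric on $L_X$ outside an analytic set $S\subset|E|$
of codimension at least $2$ in $X$. The $\qq$-line bundle
$[\ov L,X]=\frac1n L_X$ is then called the \emph{Lear extension} of $\ov L$;
see \cite[Sections~6 and~14]{hain} and \cite[Section~1]{bhj}.

Next, take a connected Riemann surface $C$ and a holomorphic map
$\varphi\colon C\to X$ for which $V=\varphi^{-1}U$ is non-empty. If both
$\ov L$ and $\varphi|_V^*\ov L$ have Lear extensions, we obtain two extensions
of $\varphi|_V^*L$ over $C$. Their difference
\[
J_{\varphi,\ov L}=\varphi^*[\ov L,X]-[\varphi|_V^*\ov L,C]
\]
is trivialized over $V$, and so is a $\qq$-divisor supported on
$C\setminus V$. It is known as the \emph{height jump divisor}. Our aim is to
give a simple proof of the following result.

\begin{theorem}\label{main_intro}
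\textup{(J.~I.~Burgos Gil, D.~Holmes and R.~de Jong \cite[Theorem~1.1]{bhj})}
If $\ov L$ is semipositive and the Lear extensions $[\ov L,X]$ and
$[\varphi|_V^*\ov L,C]$ exist, then $J_{\varphi,\ov L}$ is effective.
\end{theorem}

The main theorem of \cite{bhj} is somewhat more general, as it allows
$\rr$-divisors and metrics of subpolynomial growth. We prove it in that form
as Theorem~\ref{main} below.

The question comes from Hodge theory. R.~Hain \cite[Section~14]{hain}
conjectured the effectivity for the biextension line bundle attached to the
Ceresa cycle. Sections of families of jacobians were treated in
\cite{bihj}, \cite{hj} by means of Green's functions on graphs, and sections
of families of abelian varieties in \cite{bhj_ab} by an asymptotic analysis of
the metric. P.~Brosnan and G.~Pearlstein \cite{bp} handled general admissible
normal functions using a pairing on local intersection cohomology.

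We know of two earlier routes to Theorem~\ref{main_intro} itself. The proof in
\cite{bhj} starts from a residue formula for semipositive forms on a punctured
disk. It then deforms $\varphi$ until it is transverse to the boundary, counts
the intersection points, applies Stokes's theorem and passes to the limit
twice. A second route is implicit in \cite[Section~1.2]{bp}, which is the work
closest to ours. There a normalized local potential of the biextension metric
is extended as a plurisubharmonic function, first across $|E|\setminus S$, and
then across $S$ by a theorem of H.~Grauert and R.~Remmert \cite{gr}. The
extension is locally bounded above, and this forces the jump to be
non-negative. That argument adapts to the general case, but the passage across
$S$, which is the heart of the matter, is left to the extension theorem.

Our observation is that one need not cross the boundary at all. If $f$ is a
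local equation of $E$, then the level sets of $f$ for non-zero values lie in
$U$, where the metric is smooth. In a two-dimensional slice every point has a
complex direction along which $\mathrm{d}f$ vanishes, and the second
derivative test in that direction gives the required upper bound
(Lemma~\ref{key}). This one step replaces both the residue formula and the
deformation in the first route, and both extension steps in the second. It
involves no integral and no limit of disks or of functions.

We take from \cite[Section~1.2]{bp} the use of the normalized potential, and
the classical device of adding to it a small multiple of $\log|f|$; see
\cite{dong} for a recent use of the latter. The statement of Lemma~\ref{key}
is not new, since it follows from \cite[Chapter~I, Theorem~5.24]{dem} and
\cite{gr}. Our contribution is its direct proof, which is in the spirit of the
classical continuity principle, and of the maximum principle for
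$q$-plurisubharmonic functions of L.~R.~Hunt and J.~J.~Murray \cite{hm}.

The note is organized as follows. Section~\ref{sec:prelim} recalls the
definitions and proves the key lemma. In Section~\ref{sec:main} we deduce the
main theorem and Theorem~\ref{main_intro}. In Section~\ref{sec:applications}
we return to Hain's conjecture, and show that the degree inequality of
\cite{bhj} can also be obtained without residues.

\section{Preliminary results}\label{sec:prelim}

A smooth real function $u$ is \emph{plurisubharmonic} if $i\ddb u$ is
semipositive. In coordinates this says that the restriction of $u$ to any
complex line has non-negative Laplacian. Throughout, $\Delta$ denotes the
Laplacian on $\cc$.

\subsection{Metrized $\rr$-divisors}

An $\rr$-divisor $D$ on a complex manifold is locally a finite sum
$\sum_k\alpha_k\divisor(h_k)$, where the $\alpha_k$ are real and the $h_k$ are
local equations of the components of $D$. We put
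\[
\ell_D=\sum_k\alpha_k\log|h_k|\,.
\]
Up to adding a pluriharmonic function, $\ell_D$ is independent of the choices,
is linear in $D$, and commutes with pullback whenever the pullback of $D$ is
defined.

\begin{definition}
A \emph{metrized $\rr$-divisor} is a pair $\ov D=(D,g_D)$, where $g_D$ is a
smooth real function off the support $|D|$ such that, locally, $g_D+\ell_D$
extends smoothly across $|D|$. One calls $g_D$ a \emph{Green function} for
$D$. The \emph{first Chern form} is given locally by
$c_1(\ov D)=\frac i\pi\ddb(g_D+\ell_D)$, and $\ov D$ is \emph{semipositive} if
this form is.
\end{definition}

\subsection{Subpolynomial Lear extensions}

Let $X$, $E$ and $U$ be as in the introduction, and let $E_i$ be the
irreducible components of $E$. A function $\mu\colon\rr_{>0}\to\rr_{>0}$ is
\emph{subpolynomial} if $\mu(x)=o(x^\varepsilon)$ as $x\to\infty$ for every
$\varepsilon>0$. The following notion is that of
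\cite[Definitions~2.7 and~2.9]{bhj}; we have enlarged $S$ by the singular
locus of $|E|$, which is harmless.

\begin{definition}\label{def:lear}
Let $\ov D$ be a metrized $\rr$-divisor on $U$. Suppose given a metrized
$\rr$-divisor $(D_X,g_{D_X})$ on $X$ with $D_X|_U=D$, real numbers $a_i$, and
an analytic set $S\subset|E|$ of codimension at least $2$ in $X$ containing
the singular locus of $|E|$. Suppose that near each $q\in E_i\setminus S$ we
have
\begin{equation}\label{eq:lear}
\bigl|\,g_D-g_{D_X}+a_i\log|f|\,\bigr|\le\log\mu(1/|f|)
\end{equation}
on $U$, for some local equation $f$ of $E$ and some subpolynomial $\mu$. Then
\[
[\ov D,X]=D_X+\sum_i a_iE_i
\]
is called the \emph{subpolynomial Lear extension}, or \emph{sp-Lear
extension}, of $\ov D$.
\end{definition}

Our arguments apply to any choice of these data, so we will not need to know
that $[\ov D,X]$ is unique.

Let $W\subset X$ be an open set on which $\ell_{[\ov D,X]}$ and an equation
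$f$ of $E$ are defined. We call
\[
u=g_D+\ell_{[\ov D,X]}
\]
a \emph{local potential} of $[\ov D,X]$. Since $[\ov D,X]$ restricts to $D$ on
$U$, the function $u$ is smooth on $W\cap U$ and satisfies
$\frac i\pi\ddb u=c_1(\ov D)$. Near $q\in(W\cap E_i)\setminus S$ we have
\[
u=\bigl(g_D-g_{D_X}+a_i\log|f|\bigr)+\bigl(g_{D_X}+\ell_{D_X}\bigr)+O(1)\,.
\]
The second bracket is smooth, and the first is controlled by \eqref{eq:lear}.
As $\log\mu(x)\le\varepsilon\log x$ for each $\varepsilon>0$ and all large
$x$, we find
\begin{equation}\label{eq:small}
u(x)=o(\log|f(x)|)\quad\text{as }x\to q,\qquad
\text{for all }q\in(W\cap|E|)\setminus S\,.
\end{equation}
This is all that we will use of the growth condition.

\subsection{Upper bounds in codimension two}

We need one elementary fact about analytic sets: if $S$ is analytic of
codimension at least $2$ near $0\in\cc^d$ and $0\in S$, then there is a
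complex $2$-plane $\Pi$ through $0$ such that $0$ is isolated in $S\cap\Pi$.
Indeed, a germ of positive dimension drops in dimension when cut by a
hyperplane containing none of its finitely many irreducible components, and
one cuts $d-2$ times.

\begin{lemma}\label{key}
Let $f$ be a holomorphic function on an open set $W\subset\cc^d$, and let $u$
be a smooth plurisubharmonic function on $W^*=\{x\in W: f(x)\ne0\}$. Let
$S\subset W$ be an analytic set of codimension at least $2$. If the function
$|f|e^u$ on $W^*$ is bounded near every point of $W\setminus S$, then it is
bounded near every point of $W$.
\end{lemma}

\begin{proof}
Take a point of $S$ as the origin, and choose linear coordinates
$(z,w)\in\cc^2\times\cc^{d-2}$ such that it is isolated in $S\cap\{w=0\}$.
After rescaling first $z$ and then $w$, we may assume that
\[
P=\{|z|\le1,\ |w|\le1\}\subset W\,,\qquad
K=\{|z|=1,\ |w|\le1\}\subset W\setminus S\,,
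\]
where the norms are euclidean. As $K$ is compact, there is an $M$ with
$|f|e^u\le M$ on $K\cap W^*$. We claim that $|f|e^u\le2eM$ on $P\cap W^*$.

Let $(z_0,w_0)\in P\cap W^*$. We fix $w=w_0$ and regard $f$ and $u$ as
functions of $z\in\cc^2$. Put $c=\frac12|f(z_0)|>0$. The function
\[
G=(|f|-c)\,e^{u+|z|^2}
\]
is continuous on the compact set $\{|z|\le1,\ |f|\ge c\}$ and positive at
$z_0$. So it attains its maximum there at a point $z_1$ with $|f(z_1)|>c$.

Suppose that $|z_1|<1$. Then $z_1$ is a local maximum of the smooth function
\[
\log G=\log(|f|-c)+u+|z|^2\,.
\]
The linear form $\mathrm{d}f_{z_1}$ on $\cc^2$ vanishes on some unit vector
$\xi$. Restrict the three terms to the line $s\mapsto z_1+s\xi$ and take
Laplacians at $s=0$. The first term gives $0$, because
$\Delta(\chi\circ h)=|h'|^2\,(\Delta\chi)\circ h$ for smooth $\chi$ and
holomorphic $h$, and $h(s)=f(z_1+s\xi)$ has $h'(0)=0$. The second gives a
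non-negative number, and the third gives $4$. But the Laplacian cannot be
positive at a local maximum.

Hence $|z_1|=1$, so that $(z_1,w_0)\in K$, and
\[
\tfrac12|f(z_0)|\,e^{u(z_0)}\le G(z_0)\le G(z_1)\le eM\,.\qedhere
\]
\end{proof}

\section{Positivity of the height jump divisor}\label{sec:main}

Let $\ov D$ be a metrized $\rr$-divisor on $U=X\setminus|E|$. Let
$\varphi\colon C\to X$ be a holomorphic map from a connected Riemann surface
whose image meets $U\setminus|D|$. Then
$\varphi|_V^*\ov D=(\varphi|_V^*D,\,g_D\circ\varphi)$ is defined on
$V=\varphi^{-1}U$. The set $C\setminus V$ is discrete, and we view it as a
reduced divisor. Neither $X$ nor $C$ has to be compact.

\begin{definition}\label{def:jump}
Suppose that $\ov D$ and $\varphi|_V^*\ov D$ have sp-Lear extensions over $X$
and $C$ respectively. The \emph{height jump divisor} is the $\rr$-divisor
\[
J_{\varphi,\ov D}=\varphi^*[\ov D,X]-[\varphi|_V^*\ov D,C]\,,
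\]
which is supported on $C\setminus V$.
\end{definition}

\begin{theorem}\label{main}
\textup{(\cite[Theorem~3.2]{bhj})}
In the situation of Definition~\ref{def:jump}, if $\ov D$ is semipositive then
$J_{\varphi,\ov D}$ is effective.
\end{theorem}

\begin{proof}
Let $p\in C\setminus V$, let $t$ be a coordinate centered at $p$, and let $j$
be the multiplicity of $J_{\varphi,\ov D}$ at $p$. On a coordinate
neighborhood $W$ of $\varphi(p)$ choose an equation $f$ of $E$ and a local
potential $u$ of $[\ov D,X]$. Let $v$ be a local potential of
$[\varphi|_V^*\ov D,C]$ near $p$. In the difference $u\circ\varphi-v$ the
Green functions cancel, leaving $j\log|t|+O(1)$. On a curve the exceptional
set is empty, so $v=o(\log|t|)$ by \eqref{eq:small}. Therefore
\begin{equation}\label{eq:jump}
u(\varphi(t))=(j+o(1))\log|t|\quad\text{as }t\to0\,.
\end{equation}

Let $N>0$. The function $Nu$ is smooth and plurisubharmonic on $W\cap U$, and
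by \eqref{eq:small} the function $|f|e^{Nu}$ tends to $0$ at each point of
$(W\cap|E|)\setminus S$. By Lemma~\ref{key} it is bounded near $\varphi(p)$.
By \eqref{eq:jump} its pullback along $\varphi$ is
\[
|t|^{\,m+Nj+o(1)}\,,\qquad m=\ord_p(f\circ\varphi)<\infty\,.
\]
Thus $m+Nj\ge0$ for every $N>0$, and so $j\ge0$.
\end{proof}

The same argument applies to line bundles, without choosing a meromorphic
section.

\begin{proof}[Proof of Theorem~\ref{main_intro}]
Write $[\ov L,X]=\frac1nL_X$ and $[\varphi|_V^*\ov L,C]=\frac1nL_C$ with a
common $n$, and let $j$ be the multiplicity of $J_{\varphi,\ov L}$ at
$p\in C\setminus V$. Choose local generators $\sigma$ of $L_X$ at $\varphi(p)$
and $\tau$ of $L_C$ at $p$, and put $u=-\frac1n\log\|\sigma\|$. This function
is smooth and plurisubharmonic off $|E|$. It is continuous off $S$, which
gives \eqref{eq:small}. By the definition of $j$, the section
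$\varphi^*\sigma$ is a unit times $t^{-nj}\tau$. As $\log\|\tau\|$ is bounded
near $p$, this gives \eqref{eq:jump}. The last paragraph of the previous proof
now yields $j\ge0$.
\end{proof}

\begin{remark}
The following example illustrates the signs. Take $X=\cc^2$,
$E=\{z_1z_2=0\}$, $D=0$ and $g_D=\frac12\log(|z_1|^2+|z_2|^2)$. Then $\ov D$
is semipositive and $[\ov D,X]=0$, with $S=\{0\}$. For positive integers
$a,b$, the curve $\varphi(t)=(t^a,t^b)$ has height jump divisor
$\min(a,b)\,[0]$. Replacing $g_D$ by $-g_D$ shows that semipositivity cannot
be dropped.
\end{remark}

\section{Applications}\label{sec:applications}

The two results in this section are due to the authors of \cite{bhj}. We
include them to show that they too are independent of the residue formula
\cite[Lemma~2.11]{bhj}.

\subsection{Hain's conjecture}

Assume that $E$ has normal crossings. Let $\mathbb V$ be an admissible
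polarized variation of Hodge structure of weight $-1$ on $U$, with unipotent
local monodromy, and let $\nu$ be an admissible normal function with values in
its intermediate jacobian fibration. This fibration carries the metrized
biextension line bundle $\ov\BB$. Hodge theory provides two facts. By work of
Hain, Pearlstein--Peters and Schnell, $\nu^*\ov\BB$ is semipositive. By work
of Lear, Hain and Pearlstein, it has a Lear extension over $X$. We refer to
\cite[Theorems~6.1 and~13.1]{hain}, and to \cite[Theorems~1.2 and~1.3]{bhj}
for further references. The second fact also applies to the pullback to $C$,
so Theorem~\ref{main_intro} gives the following.

\begin{corollary}
The divisor $J_{\varphi,\nu^*\ov\BB}$ is effective for every holomorphic map
$\varphi\colon C\to X$ whose image meets $U$.
\end{corollary}

Hain's conjecture is the case of the Ceresa normal function, for which one
works in local charts of the moduli stack $\ov\mm_g$.

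\subsection{Degrees on compact curves}

The slope inequalities on $\ov\mm_g$ in \cite[Section~4.2]{bhj} are derived
from the next statement, which is \cite[Theorem~4.2]{bhj}.

\begin{corollary}
If in Theorem~\ref{main} the curve $C$ is compact, then
\[
\deg\varphi^*[\ov D,X]\ge\deg J_{\varphi,\ov D}\ge0\,.
\]
\end{corollary}

\begin{proof}
In view of Theorem~\ref{main}, we have to show that
$A=[\varphi|_V^*\ov D,C]$ has non-negative degree. Suppose not, and choose
$\varepsilon>0$ such that $B=A+\varepsilon\sum_{p\in C\setminus V}[p]$ still
has negative degree. Let $\omega$ be a positive $(1,1)$-form of volume one on
$C$. By the $\ddb$-lemma on $C$, the $\rr$-divisor $B$ has a Green function
$g_B$ with first Chern form $(\deg B)\,\omega$. Then
$\psi=g_D\circ\varphi-g_B$ is smooth on $V$ and satisfies $i\ddb\psi>0$. At
each point of $C\setminus V$ we have
$\psi=(\varepsilon+o(1))\log|t|\to-\infty$, by \eqref{eq:small}. So $\psi$
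attains a maximum on $V$, contradicting the second derivative test.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bihj}
O.~Biesel, D.~Holmes and R.~de Jong,
\emph{N\'eron models and the height jump divisor},
Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1412.8207.

\bibitem{bp}
P.~Brosnan and G.~Pearlstein,
\emph{Jumps in the Archimedean height},
Duke Math. J. \textbf{168} (2019); arXiv:1701.05527.

\bibitem{bhj_ab}
J.~I.~Burgos Gil, D.~Holmes and R.~de Jong,
\emph{Singularities of the biextension metric for families of abelian
varieties}, Forum Math. Sigma \textbf{6} (2018); arXiv:1604.00686.

\bibitem{bhj}
J.~I.~Burgos Gil, D.~Holmes and R.~de Jong,
\emph{Positivity of the height jump divisor},
Int. Math. Res. Not. (2019); arXiv:1701.00370. Numbering refers to the arXiv
version.

\bibitem{dem}
J.-P.~Demailly,
\emph{Complex analytic and differential geometry}, online book, 2012.

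\bibitem{dong}
K.~Dong,
\emph{One complex metric and geometric adelic nefness},
preprint (2026), arXiv:2611.09319.

\bibitem{gr}
H.~Grauert and R.~Remmert,
\emph{Plurisubharmonische Funktionen in komplexen R\"aumen},
Math. Z. \textbf{65} (1956), 175--194.

\bibitem{hain}
R.~Hain,
\emph{Normal functions and the geometry of moduli spaces of curves},
in: Handbook of Moduli, Vol.~I, International Press, 2013; arXiv:1102.4031.

\bibitem{hj}
D.~Holmes and R.~de Jong,
\emph{Asymptotics of the N\'eron height pairing},
Math. Res. Lett. \textbf{22} (2015); arXiv:1304.4768.

\bibitem{hm}
L.~R.~Hunt and J.~J.~Murray,
\emph{$q$-plurisubharmonic functions and a generalized Dirichlet problem},
Michigan Math. J. \textbf{25} (1978), 299--316.

\end{thebibliography}

\end{document}
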